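\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bbr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\mm}{\mathcal M}
\newcommand{\gt}{\mathcal G_\tau}
\newcommand{\jt}{\langle\tau\rangle}

\begin{document}

\title{The Bilinear Spherical Maximal Function via Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundedness of the bilinear spherical maximal function. Fourier inversion in the squared radius replaces the sphere by complex Gaussians, which separates the two functions and leaves only a dyadic supremum. Neither the spherical maximal theorem nor the Fourier transform of surface measure is used. The method reaches the optimal open range of exponents in every dimension $n\ge2$.
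\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\sigma$ denotes surface measure on a unit sphere. The maximal operator
$$
\mathscr M(f)(x)=\sup_{t>0}\Big|\int_{\mathbb S^{n-1}}f(x-ty)\,d\sigma(y)\Big|
$$
is bounded on $L^p(\rn)$ exactly when $p>\frac n{n-1}$. This is a theorem of Stein \cite{Stein} for $n\ge3$ and of Bourgain \cite{Bourgain} for $n=2$. Other proofs of Stein's theorem can be found in \cite{CM} and \cite{RdF}.

This note concerns the bilinear analogue
$$
\mm(f,g)(x)=\sup_{t>0}\Big|\int_{\mathbb S^{2n-1}}f(x-ty)g(x-tz)\,d\sigma(y,z)\Big|,
$$
which goes back to \cite{GGIPS}, and the inequality
\begin{equation}\label{bound}
\|\mm(f,g)\|_{L^p(\rn)}\le C\|f\|_{L^{p_1}(\rn)}\|g\|_{L^{p_2}(\rn)},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Using wavelets, Barrionuevo, Grafakos, He, Honz\'ik and Oliveira \cite{BGHHO} proved \eqref{bound} for $n\ge8$ in a rhombus of indices that reaches below $p=1$. They also showed that it fails for $p\le\frac n{2n-1}$. After improvements in \cite{GHH} and \cite{HHY}, the optimal range was found by Jeong and Lee \cite{JL}. They slice $\mathbb S^{2n-1}$ into spheres of dimension $n-1$ and obtain $\mm(f,g)\le C\,M(f)\,\mathscr M(|g|)$, where $M$ is the Hardy--Littlewood maximal operator.

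Theirs is the simplest proof we know of. The slicing step is short, and the analysis is contained in the theorems of Stein and Bourgain to which it appeals. The usual proofs of Stein's theorem need the decay of $\widehat{d\sigma}$ and of its gradient, a frequency decomposition or an analytic family of operators, and a Sobolev-type argument for the continuous supremum in $t$. We dispense with all of these, and with slicing. Apart from basic properties of the Fourier transform, we use only the Hardy--Littlewood and Marcinkiewicz theorems. We prove the following statement, whose last sentence is the main theorem of \cite{BGHHO}.

\begin{thm}\label{Main}
Let $n\ge3$, $1<p_1,p_2<\infty$ and $\max(p_1,p_2)>\frac n{n-1}$. Then \eqref{bound} holds for all bounded continuous $f\in L^{p_1}(\rn)$ and $g\in L^{p_2}(\rn)$. In particular, if $n\ge8$ and $\delta_n=(2n-15)/10$, then \eqref{bound} holds for Schwartz functions whenever $(\frac1{p_1},\frac1{p_2},\frac1p)$ lies in the open rhombus with vertices
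$$
(0,0,0),\quad(1,0,1),\quad(0,1,1),\quad
\Big(\tfrac{1+2\delta_n}{2+2\delta_n},\tfrac{1+2\delta_n}{2+2\delta_n},\tfrac{1+2\delta_n}{1+\delta_n}\Big).
$$
\end{thm}

The proof occupies Sections \ref{S2}--\ref{S4}. Section \ref{S5} is not needed for it. There we show that the same two propositions yield the whole range of \cite{JL} with $p_1,p_2>1$, even in the plane, where Bourgain's theorem is not used. We do not recover the endpoint estimates of \cite{JL} in which $p_1$ or $p_2$ equals $1$.

\begin{thm}\label{Full}
Let $n\ge2$, $1<p_1,p_2\le\infty$ and $p>\frac n{2n-1}$. Then \eqref{bound} holds for all bounded continuous $f\in L^{p_1}(\rn)$ and $g\in L^{p_2}(\rn)$.
\end{thm}

The idea of writing a sphere as an integral of complex Gaussians, with one width serving a whole dyadic block of radii, comes from the circle method. It was applied to spherical maximal functions on $\mathbb Z^n$ by Magyar \cite{Magyar} and by Magyar, Stein and Wainger \cite{MSW}. See also \cite{LMNW}, where the discrete $\ell^2$ bound is proved without Stein's theorem, and \cite{AP} for the discrete bilinear operator. A related superposition argument on $\rn$, based on the Mellin transform, is due to Cowling and Mauceri \cite{CM}. The comparison of a dyadic maximal function with a positive one through a square function, used in Section \ref{S3}, is a standard device; see \cite{DRdF}. Dominating $\mm$ by products of linear maximal functions is the strategy of \cite{JL}, refined in \cite{BCSS}. The point of this note is that on $\rn$ the Gaussian representation produces such a product at once, with factors that can be estimated directly.

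\section{A pointwise estimate}\label{S2}

For $\tau\in\bbr$, $k\in\mathbb Z$ and $f\in L^q(\rn)$, $1\le q\le\infty$, we set
$$
T_{\tau,k}(f)(x)=\int_{\rn}f(x-2^ky)\,e^{-\pi(1+i\tau)|y|^2}\,dy,
\qquad
\gt(f)=\sup_{k\in\mathbb Z}|T_{\tau,k}(f)|.
$$
Each $T_{\tau,k}(f)(x)$ is continuous in $(\tau,x)$, so $\gt(f)(x)$ is jointly measurable.

\begin{prop}\label{Point}
Let $n\ge2$ and let $f,g$ be bounded and continuous on $\rn$. Then for every $x\in\rn$,
\begin{equation}\label{point}
\mm(f,g)(x)\le e^{4\pi}\int_{\bbr}\gt(f)(x)\,\gt(g)(x)\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ for which the right side is finite, and write
$$
A(t)=\int_{\mathbb S^{2n-1}}f(x-ty)g(x-tz)\,d\sigma(y,z).
$$
Given $k\in\mathbb Z$, let $\varphi(s)=s^{n-1}e^{-\pi s}A(2^k\sqrt s)$ for $s>0$ and $\varphi(s)=0$ for $s\le0$. This function is continuous and integrable on $\bbr$. Polar coordinates in $\bbr^{2n}$, with $s=|y|^2+|z|^2$, give
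\begin{align*}
T_{\tau,k}(f)(x)\,T_{\tau,k}(g)(x)
&=\int_{\bbr^{2n}}f(x-2^ky)g(x-2^kz)\,e^{-\pi(1+i\tau)(|y|^2+|z|^2)}\,dy\,dz\\
&=\frac12\int_{\bbr}\varphi(s)e^{-\pi i\tau s}\,ds=\frac12\,\widehat\varphi(\tau/2).
\end{align*}
Thus $\widehat\varphi$ is integrable, and Fourier inversion shows that for every $s$,
$$
|\varphi(s)|\le\|\widehat\varphi\|_{L^1}\le\int_{\bbr}\gt(f)(x)\,\gt(g)(x)\,d\tau .
$$
Any $t>0$ equals $2^k\sqrt s$ for some $k\in\mathbb Z$ and $1\le s<4$, and then $|A(t)|\le e^{4\pi}|\varphi(s)|$.
\end{proof}

\section{The Gaussian maximal function}\label{S3}

We use the following two textbook results; see \cite[Theorems 2.1.6, 2.1.10 and 1.3.2]{CFA}. As usual $q'=q/(q-1)$.

\medskip
\noindent{\bf Theorem A.} {\it The operator $M$ is of weak type $(1,1)$ and is bounded on $L^q(\rn)$ for $1<q\le\infty$. Moreover, $\int_{\rn}|f(x-ty)|e^{-\pi|y|^2}dy\le M(f)(x)$ for all $t>0$.}

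\medskip
\noindent{\bf Theorem B.} {\it If a sublinear operator maps $L^1$ to $L^{1,\infty}$ with bound $B_1$ and $L^2$ to $L^2$ with bound $B_2$, then for $1<q<2$ it maps $L^q$ to $L^q$ with bound $C_qB_1^{1-2/q'}B_2^{2/q'}$.}

\medskip
Put $\jt=|1+i\tau|$. The modulus of our Gaussian does not depend on $\tau$, so Theorem A gives
\begin{equation}\label{HL}
\gt(f)\le M(f).
\end{equation}
The decay in $\tau$ comes from the familiar formula
\begin{equation}\label{FT}
\int_{\rn}e^{-\pi\zeta|y|^2}e^{-2\pi iy\cdot\xi}\,dy=\zeta^{-n/2}e^{-\pi|\xi|^2/\zeta},\qquad\operatorname{Re}\zeta>0 .
\end{equation}
Taking $\xi=0$, we note for later use that $\gt(1)=\jt^{-n/2}$.

\begin{prop}\label{Decay}
For $1<q\le2$ there is a constant $C=C(n,q)$ such that for all $\tau\in\bbr$ and $f\in L^q(\rn)$,
\begin{equation}\label{decay}
\|\gt(f)\|_{L^q}\le C\jt^{-n/q'}(1+\log\jt)^{1/2}\|f\|_{L^q}.
\end{equation}
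\end{prop}

\begin{proof}
By \eqref{HL}, $\gt$ is of weak type $(1,1)$ uniformly in $\tau$. In view of Theorem B it is enough to consider $q=2$.

Let $\zeta=1+i\tau$ and $D_k=\zeta^{n/2}T_{\tau,k}-T_{0,k}$. Since $|T_{0,k}(f)|\le M(f)$, we have
\begin{equation}\label{square}
\jt^{n/2}\,\gt(f)\le M(f)+\Big(\sum_{k\in\mathbb Z}|D_k(f)|^2\Big)^{1/2}.
\end{equation}
By \eqref{FT}, the Fourier multiplier of $D_k$ is $m(\pi4^k|\xi|^2)$, where $m(r)=e^{-r/\zeta}-e^{-r}$. As $|1/\zeta-1|\le1$ and $\operatorname{Re}(1/\zeta)=\jt^{-2}$, we have both $|m(r)|\le r$ and $|m(r)|\le2e^{-r/\jt^2}$ for $r>0$. Hence
$$
|m(r)|\le2\min\big(r,\,1,\,\jt^2/r\big).
$$
For $\xi\ne0$, at most $1+\log_2\jt$ of the numbers $\pi4^k|\xi|^2$ lie between $1$ and $\jt^2$. The remaining $k$ contribute two geometric series, and so
$$
\sum_{k\in\mathbb Z}|m(\pi4^k|\xi|^2)|^2\le C(1+\log\jt).
$$
Now take $L^2$ norms in \eqref{square} and apply Plancherel's theorem.
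\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S4}

\begin{proof}
By symmetry we may assume that $p_2>\frac n{n-1}$, and we may also take $f,g\ge0$. Define
$$
S(h)=\int_{\bbr}\gt(h)\,d\tau .
$$
If $\frac n{n-1}<q\le2$, then $n/q'>1$, so $S$ is bounded on $L^q$ by \eqref{decay} and Minkowski's inequality. Also $S(1)=\int_{\bbr}\jt^{-n/2}d\tau$ is a finite constant, because $n\ge3$. By \eqref{point} and \eqref{HL},
\begin{equation}\label{product}
\mm(f,h)\le e^{4\pi}M(f)\,S(h)
\end{equation}
for every bounded continuous $h$.

Let $q=\min(p_2,2)$ and $r=p_2/q\ge1$, so that $\frac n{n-1}<q\le 2$. H\"older's inequality on the sphere, followed by \eqref{product} with $h=g^r$ and with $h=1$, gives
$$
\mm(f,g)\le\mm(f,g^r)^{1/r}\,\mm(f,1)^{1-1/r}\le C\,M(f)\,S(g^r)^{1/r}.
$$
H\"older's inequality on $\rn$, which is valid also for $p<1$, now yields
$$
\|\mm(f,g)\|_{L^p}\le C\|M(f)\|_{L^{p_1}}\|S(g^r)\|_{L^q}^{1/r}\le C\|f\|_{L^{p_1}}\|g\|_{L^{p_2}} .
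$$

It remains to check that the rhombus is covered. For $n\ge8$ the number $a=\frac{1+2\delta_n}{2+2\delta_n}=1-\frac5{2n-5}$ satisfies $\frac12<a<1-\frac1n$. At a point of the open rhombus we have $1<p_1,p_2<\infty$ and $\frac1{p_1}+\frac1{p_2}<2a$. Therefore $\min(\frac1{p_1},\frac1{p_2})<1-\frac1n$, as required.
\end{proof}

\begin{rmk}
For $n\ge3$ the proof of Proposition \ref{Point} also works with one function, with $s^{n/2-1}$ in place of $s^{n-1}$, and gives $\mathscr M(h)\le e^{4\pi}S(h)$. So Stein's theorem is a by-product of the argument.
\end{rmk}

\section{The full range in dimensions $n\ge2$}\label{S5}

Let $\Omega$ be the set of points $(\frac1{p_1},\frac1{p_2})\in[0,1)^2$ for which \eqref{bound} holds for all bounded continuous $f\in L^{p_1}$ and $g\in L^{p_2}$. It is symmetric in the two coordinates and contains the origin. Because the averages are positive, interpolation reduces to H\"older's inequality, in a well-known way.

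\begin{lm}\label{Convex}
The set $\Omega$ is convex.
\end{lm}

\begin{proof}
Let $(\alpha,\beta)=(1-\theta)(\alpha_0,\beta_0)+\theta(\alpha_1,\beta_1)$ with $(\alpha_j,\beta_j)\in\Omega$ and $0<\theta<1$. Take bounded continuous $f,g$ with $\|f\|_{L^{1/\alpha}}=\|g\|_{L^{1/\beta}}=1$. Put $f_j=|f|^{\alpha_j/\alpha}$ if $\alpha_j>0$ and $f_j=1$ if $\alpha_j=0$, and define $g_j$ in the same way from $g$, $\beta_j$, $\beta$. These functions are bounded and continuous, and $\|f_j\|_{L^{1/\alpha_j}}=\|g_j\|_{L^{1/\beta_j}}=1$. Since $|f|\le f_0^{1-\theta}f_1^\theta$ and $|g|\le g_0^{1-\theta}g_1^\theta$, H\"older's inequality on the sphere gives
$$
\mm(f,g)\le\mm(f_0,g_0)^{1-\theta}\mm(f_1,g_1)^\theta .
$$
By H\"older's inequality on $\rn$, the right side has bounded norm in $L^{1/(\alpha+\beta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Full}]
Let $P=\{(\alpha,\beta)\in[0,1]^2:\alpha+\beta\le2-\frac1n\}$. This is the pentagon with vertices $(0,0)$, $(1,0)$, $(1,1-\frac1n)$, $(1-\frac1n,1)$, $(0,1)$. The range in the theorem is the union of the dilates $\frac1qP$ over $1<q\le2$. By symmetry and Lemma \ref{Convex}, it suffices to show that $\Omega$ contains $(\frac1q,0)$ and $(\frac1q,\frac1q(1-\frac1n))$ for each such $q$.

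For the first point, \eqref{point} gives
$$
\mm(f,g)\le\|g\|_{L^\infty}\mm(|f|,1)\le e^{4\pi}\|g\|_{L^\infty}\int_{\bbr}\jt^{-n/2}\,\gt(|f|)\,d\tau .
$$
The last integral has $L^q$ norm at most $C\|f\|_{L^q}$ by \eqref{decay}, since $\frac n2+\frac n{q'}>1$.

If $n\ge3$, the second point is in $\Omega$ by Theorem \ref{Main}. If $n=2$, it lies on the segment from $(\frac1q,0)$ to $(\frac1q,\frac12)$, so it is enough to show that $(\frac1q,\frac12)\in\Omega$. Let $\varepsilon=1/q'$ and
$$
U=\int_{\bbr}\jt^{\varepsilon-1}\gt(f)\,d\tau,\qquad
V=\int_{\bbr}\jt^{1-\varepsilon}\gt(g)^2\,d\tau .
$$
We apply the Cauchy--Schwarz inequality in \eqref{point} and use $\gt(f)^2\le M(f)\gt(f)$ to get
$$
\mm(f,g)\le e^{4\pi}\big(M(f)\,U\,V\big)^{1/2}.
$$
The function $\jt^{-1-\varepsilon}(1+\log\jt)$ is integrable. Hence \eqref{decay} with $n=2$ gives $\|U\|_{L^q}\le C\|f\|_{L^q}$ and $\|V\|_{L^1}\le C\|g\|_{L^2}^2$. For $\frac1p=\frac1q+\frac12$ we conclude that
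$$
\|\mm(f,g)\|_{L^p}\le C\big(\|M(f)\|_{L^q}\|U\|_{L^q}\|V\|_{L^1}\big)^{1/2}\le C\|f\|_{L^q}\|g\|_{L^2}.\qedhere
$$
\end{proof}

\end{document}
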